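\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title[Lifting torus actions]{Lifting Torus Actions on Fano Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McDaniel characterized the 1-skeleta of projected simple polytopes by a holonomy condition on their $2$-faces, and asked for a geometric counterpart. We prove one for Fano manifolds, in every dimension and every complexity: a GKM torus action on a Fano manifold extends to a toric action if and only if its 1-skeleton satisfies McDaniel's condition. In particular, every Fano manifold with a $4$-independent GKM action is toric.
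\end{abstract}

\maketitle

\section{Introduction}

Let a complex torus $T$ act effectively on a smooth projective variety $X$ of dimension $d$. The action is called \emph{GKM}, after \cite{GKM}, if it has finitely many fixed points and the $d$ tangent weights at each of them are pairwise linearly independent. It is \emph{$k$-independent} if any $k$ or fewer weights at a fixed point are linearly independent. The fixed points and invariant curves of a GKM action form a $d$-valent graph $\Gamma$. The weights give an axial function $\alpha$, and the normal bundles of the curves give a connection $\theta$. The triple $(\Gamma,\alpha,\theta)$ is a 1-skeleton in the sense of Guillemin and Zara \cite{GZ}. If $X$ is toric and $T$ is a subtorus of the big torus, this 1-skeleton is a linear projection of the 1-skeleton of a simple polytope.

McDaniel \cite{M} determined which 1-skeleta are such projections. For those considered here the condition is
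\begin{itemize}
\item[$(\dagger)$] $(\Gamma,\alpha,\theta)$ is reducible and each of its $2$-faces has trivial normal holonomy.
\end{itemize}
(The terms are recalled in Section 2.) He observed that $4$-independence forces trivial holonomy, and he ended by asking when the torus action itself extends to a toric action. Masuda asked the corresponding question for $4$-independent actions on smooth manifolds \cite[Problem 1]{KS}.

Goertsches and Solomadin \cite{GS} proved the extension at the level of integral graphs for $4$-independent Hamiltonian actions. For the action itself, Kuroki and Solomadin \cite{KS} settled homogeneous spaces. Charton, Sabatini and Sepe \cite[Theorem 1.7]{CSS} proved that tall monotone actions of complexity one extend; see \cite{Liu} for other results in complexity one. Konstantis, Sabatini and Zoller \cite{KSZ} point out that it is unclear in general whether an extension of the graph comes from the manifold. Our main result says that a lift to a polytope always does when $X$ is Fano, however small $T$ is compared with $d$.

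\begin{theorem}\label{thm:main}
Let $X$ be a Fano manifold with a GKM action of a torus $T$. The action extends to a toric action on $X$ if and only if its 1-skeleton satisfies $(\dagger)$. In that case $X$ is determined by its 1-skeleton.
\end{theorem}

\begin{corollary}\label{cor:four}
A $3$-independent GKM action on a Fano manifold extends to a toric action if and only if its $2$-faces have trivial normal holonomy. A $4$-independent GKM action on a Fano manifold always extends.
\end{corollary}

The Fano condition can be read from the 1-skeleton, and we obtain the following Hamiltonian form of the result.

\begin{corollary}\label{cor:ham}
Let a compact torus act on a compact connected K\"ahler manifold $(X,\omega)$ by Hamiltonian isometries. Suppose that the action is GKM and $3$-independent, and that $c_1(X)$ is positive on every invariant $2$-sphere. Then the action extends to a Hamiltonian toric action on $(X,\omega)$ if and only if its $2$-faces have trivial normal holonomy.
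\end{corollary}

The number $4$ in Corollary \ref{cor:four} is optimal, and the Fano hypothesis cannot be dropped; see Section 5. We do not treat symplectic manifolds without an invariant K\"ahler structure.

Here is the plan of the proof. Condition $(\dagger)$ gives a toric Fano manifold $Y$ with the same 1-skeleton as $X$. Each facet of its polytope defines a line bundle $D_j$ on $X$. We reconstruct on $X$ the vector field $x_j\,\partial/\partial x_j$, where $x_j$ is a homogeneous coordinate of $Y$, one factor at a time. Lemma \ref{lem:exc} shows that the contraction defined by $-K-D_j$ has the same exceptional divisors on $X$ as on $Y$. With the vanishing statement of Lemma \ref{lem:van}, this lets Lemma \ref{lem:field} produce an invariant map $D_j\to T_X$ by comparing Euler characteristics. That map plays the part of $\partial/\partial x_j$. For a suitable $j$, Lemma \ref{lem:divisor} shows that its leaf space is compact and embeds in $X$ as a divisor, which gives $x_j$. The resulting vector field enlarges the torus.

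Several ideas are borrowed. Twisted vector fields were used to recognize projective space by Mori and Sumihiro \cite{MS} and Wahl \cite{W}. Lemma \ref{lem:van} uses the cyclic cover method of Esnault and Viehweg \cite{EV}. The vanishing in Lemma \ref{lem:divisor} is the one behind the rigidity of toric Fano manifolds \cite{BB}. Lemma \ref{lem:poly} consists of toric facts of a kind found in \cite{Cas,Mu}.

Section 2 sets up the toric model. Section 3 constructs the twisted vector field. Section 4 constructs the divisor and proves the theorem and its corollaries. Section 5 contains examples and questions.

\section{1-Skeleta}

\subsection{Preliminaries}
Varieties are complex, and line bundles are written additively. We use the Kawamata--Viehweg vanishing theorem (KV), the base point free theorem and the negativity lemma as in \cite{KM}. A GKM action in dimension at most $2$ is toric, so we assume $d\ge3$.

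Let $X$ carry a GKM action of $T$. The \emph{vertices} of $X$ are its fixed points. The \emph{edges} are its irreducible invariant curves; each is a $\PP^1$ through two vertices. Let $E^p$ be the set of edges at $p$, oriented away from $p$. For $e\in E^p$ let $\alpha(e)$ be the weight of $T$ on the tangent line of $e$ at $p$. A linearized line bundle $L$ has a weight $L_p$ at each vertex, and for $e=pq$
\begin{equation}\label{eq:deg}
L_p-L_q=(L\cdot e)\,\alpha(e).
\end{equation}

The restriction of $T_X$ to $e=pq$ is a sum of linearized line bundles \cite{Ku}. The summands are unique up to isomorphism, by the Krull--Schmidt theorem. Since the weights at a vertex are distinct, the summands define a bijection $\theta_e\colon E^p\to E^q$. This is the \emph{connection}. If $c_e(f)$ is the degree of the summand belonging to $f\in E^p$, then
\begin{equation}\label{eq:conn}
\alpha(\theta_ef)=\alpha(f)-c_e(f)\,\alpha(e),\qquad -K_X\cdot e=2+\sum_{f\ne e}c_e(f).
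\end{equation}
So all the compatibility constants of \cite{M} equal $1$, and the levelness condition of that paper holds automatically. If $X$ is Fano, then $p\mapsto (K_X)_p$ is an \emph{embedding} of the 1-skeleton: it sends each edge $e$ to a positive multiple of $\alpha(e)$.

A generic cocharacter $\xi$ of $T$ orients each edge, and an embedding makes this orientation acyclic. A \emph{$2$-face} is a cycle of $\Gamma$ that is preserved by the connection and has a single source. An embedded 1-skeleton is \emph{reducible} if any two edges at a vertex lie in a $2$-face. Going once around a $2$-face, the connection permutes the other $d-2$ edges at a vertex. This permutation is the \emph{normal holonomy}.

\begin{theorem}[McDaniel {\cite[Corollary 1 and Section 5]{M}}]\label{thm:M}
Consider an embedded $d$-valent 1-skeleton with compatibility constants $1$. It is a projection of the 1-skeleton of a simple $d$-polytope, with the same connection and constants, if and only if it satisfies $(\dagger)$. If it is reducible and $4$-independent, then it satisfies $(\dagger)$.
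\end{theorem}

\subsection{Invariant subvarieties and line bundles}
Fix a generic $\xi$. We use the Bia{\l}ynicki-Birula cells \cite{Bi}. The cell of $p$ consists of the points $x$ with $\lim_{t\to0}\xi(t)x=p$, and its codimension is the number of descending edges at $p$. There is one vertex $s$ with no descending edge, the \emph{source}. Its cell is open and equivariantly isomorphic to $T_sX$. The next two lemmas are standard.

\begin{lemma}\label{lem:std}
Let $Z\subset X$ be a nonempty closed invariant subset.
\begin{enumerate}[(i)]
\item An effective $1$-cycle in $Z$ has a sum of edges of $Z$ in the closure of its $T$-orbit in the Chow variety.
\item If $Z$ is connected, its vertices and edges form a nonempty connected graph.
\item If $Z$ is a divisor through the vertex $p$, it contains all but at most one of the edges at $p$. If it omits $e$ and meets $e$ at $p$ with multiplicity $c$, then $\OO(Z)_p=c\,\alpha(e)$.
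\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Borel's fixed point theorem. By the same theorem $Z$ has a vertex, and two components that meet share a vertex. So in (ii) we may take $Z$ irreducible. One vertex attracts a dense open subset of $Z$ as $t\to0$. At any other vertex $p$, the points of $Z$ that tend to $p$ as $t\to\infty$ form an invariant cone of positive dimension. Borel's theorem, applied to the quotient of the punctured cone by $\xi$, gives a descending edge at $p$ in $Z$. This proves (ii).

For (iii), choose a local equation of $Z$ that is a $T$-eigenfunction. If its restriction to $e$ is nonzero, its weight is $-c\,\alpha(e)$. This can happen for at most one $e$.
\end{proof}

Thus the edges generate the cone of curves. Also, every vertex in the exceptional locus of a contraction of $X$ lies on a contracted edge.

\begin{lemma}\label{lem:pic}
The map $L\mapsto(L_p)$ identifies the group $\Pic^T(X)$ of linearized line bundles with the group of families of characters $(\lambda_p)$ such that $\lambda_p-\lambda_q\in\Z\,\alpha(e)$ for each edge $e=pq$.
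\end{lemma}

\begin{proof}
Order the vertices by the value of $\xi$ on their images under a moment map. Suppose that $q$ has exactly one descending edge $e$, and let $E_q$ be the closure of its cell. Then $\OO(E_q)$ has weight $\alpha(e)$ at $q$ and weight $0$ at all earlier vertices. The complement of the divisors $E_q$ contains the open cell with codimension at least two. So these bundles and the characters generate $\Pic^T(X)$, and the map is injective.

Given $(\lambda_p)$, subtract a character so that $\lambda_s=0$. At the first vertex $q$ with $\lambda_q\neq0$, the character $\lambda_q$ is an integer multiple of $\alpha(e)$ for every descending edge $e$. So there is only one such edge. Subtract a multiple of $\OO(E_q)$ and continue.
\end{proof}

\subsection{The toric model}\label{sec:model}
From here until the proof of Theorem \ref{thm:main}, $X$ is Fano and satisfies $(\dagger)$. Theorem \ref{thm:M} gives a simple $d$-polytope whose axial function $A$ projects to $\alpha$. Then $A$ satisfies the first equation of \eqref{eq:conn} with the same integers $c_e(f)$. Hence the sets $A(E^p)$ are all bases of one lattice $\Lambda$.

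The normal fan of the polytope therefore defines a smooth projective toric variety $Y$. Its torus $\tilde T$ has character lattice $\Lambda$, and its tangent weights are the $A(e)$. The projection maps $\Lambda$ onto the character lattice of $T$, so $T\subset\tilde T$. The $T$-varieties $X$ and $Y$ have the same 1-skeleton. By \eqref{eq:conn}, $Y$ is Fano.

Let
\[P=\{u\in\Lambda\otimes\R\mid\langle\nu_i,u\rangle\ge-1\ \text{for all }i\}\]
be the anticanonical polytope of $Y$. Write $F_i$ for its facets and $Y_i\subset Y$ for the corresponding divisors. The vertex $p$ is the point $-\sum_{e\in E^p}A(e)$, and an edge $e$ has lattice length $-K\cdot e$. For $p\in F_i$, let $e_i(p)$ be the edge at $p$ that leaves $F_i$, and let $A_i(p)$ and $\alpha_i(p)$ be its weights. The $A_i(p)$ are dual to the normals $\nu_i$ of the facets through $p$.

Lemma \ref{lem:pic} identifies $\Pic^T(X)$ with $\Pic^T(Y)$, and we use the same letters on both sides. By \eqref{eq:deg} the identification preserves degrees on edges, and hence nef cones and extremal rays. By the localization formulas \cite{AB,AS} it preserves intersection numbers and equivariant Euler characteristics. Let $D_i$ be the bundle that corresponds to $\OO(Y_i)$. It has weight $\alpha_i(p)$ at $p\in F_i$ and weight $0$ at the other vertices. We do not yet know that it has any sections on $X$.

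\section{Twisted Vector Fields}

Throughout this section we fix a facet $F_j$ and put $L=-K-D_j$.

\subsection{Moving a facet}
Call $\langle\nu_j,u\rangle$ the \emph{height} of $u$. The facet $F_j$ has height $-1$, and $L$ corresponds to the part of $P$ of height at least $0$. Call an edge \emph{contracted} if $L\cdot e=0$. Let $S$ be the set of indices $y\ne j$ such that all of $F_y$ has height at most $0$.

\begin{lemma}\label{lem:poly}
\begin{enumerate}[(i)]
\item $L$ is nef and big. The ends of a contracted edge have height at most $0$. Each contracted edge is numerically equivalent to an edge from $F_j$ to a vertex of height $0$.
\item $L$ is big on $Y_l$ for every $l\notin S$.
\item A vertex of height $0$ with at most one edge of increasing height lies on $F_y$ for some $y\in S$.
\item The facets $F_y$, $y\in S$, are pairwise disjoint. Each $Y_y$ is a $\PP^n$-bundle over a toric manifold $Q_y$, for some $n=n(y)\ge1$. The contracted edges that meet $F_y$ are exactly the edges in the fibres. Their class $C$ spans an extremal ray $R_y$, with $-K\cdot C=1$ and $D_y\cdot C=-n$. If $n=1$, their normal degrees are $-1,0,\dots,0$.
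\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa(p)=p+A_j(p)$ for $p\in F_j$, and $\kappa(p)=p$ for the other vertices. For $e=pq$ we have $\kappa(q)-\kappa(p)=(L\cdot e)A(e)$.

An edge disjoint from $F_j$ has positive $L$-degree. An edge $e_j(p)$ of length $r$ has degree $r-1$. If $e=pq$ lies in $F_j$, then $\kappa(p)$ and $\kappa(q)$ lie on the two sides adjacent to $e$ of the polygon spanned by $e$ and $e_j(p)$. So $L\cdot e\ge0$. Equality means that the polygon is a unimodular triangle with apex at height $0$, and then its three edges are numerically equivalent. Since $0$ is interior to $P$, the bundle $L$ is big, and it is big on $Y_j$. It is also big on $Y_l$ whenever $F_l$ has a point of positive height. This proves (i) and (ii).

At a vertex $q$ of height $0$, put $a_i=\langle\nu_j,A_i(q)\rangle$. These integers are not all zero, and their sum is $0$. If $a_y$ is the only positive one, the height is maximal on $F_y$ at $q$. This proves (iii).

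Let $y\in S$, and let $G$ be the face of $F_y$ of height $0$. It is nonempty because $F_y\neq F_j$. At a vertex $q$ of $G$, the only positive $a_i$ is $a_y$. Heights on $P$ are at least $-1$, so each negative $a_i$ equals $-1$ and belongs to an edge of length $1$. Hence there are $n=a_y=d-1-\dim G$ such edges. They span a unimodular simplex in $F_y$, whose vertex set is $\kappa^{-1}(q)$. Every vertex of $F_y$ lies in one of these simplices, since $e_j(p)\subset F_y$ for $p\in F_j\cap F_y$.

Along a descending edge $e_i(q)$, the weight $A_k(q)$ changes to $A_k(q)+a_kA_i(q)$ for $k\ne i$. Thus the normal degrees of that edge are the numbers $-a_k$, and the weights along $G$ do not change. So $L$ maps $Y_y$ onto the toric manifold $Q_y$ of $G$ as a $\PP^n$-bundle, and the degrees are as stated.

The ends of a contracted edge have the same image under $\kappa$. This identifies the contracted edges that meet $F_y$. The facets $F_y$ are disjoint because $\kappa(p)$ determines $y$ for $p\in F_y$. Finally, the contracted edges generate a face of the cone of curves, and $C$ is the only one of their classes with negative degree on $D_y$. So $C$ is extremal.
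\end{proof}

\subsection{Exceptional divisors}
Since $X$ is Fano, $L$ is semiample on $X$. Let $f\colon X\to X'$ be the birational contraction that it defines.

\begin{lemma}\label{lem:exc}
The exceptional divisors of $f$ are disjoint smooth divisors $E_y$, $y\in S$, with $\OO(E_y)=D_y$ in $\Pic^T(X)$.
\end{lemma}

\begin{proof}
Fix $y\in S$ and put $n=n(y)$. Let $\varphi\colon X\to X_y$ be the contraction of the ray $R_y$, and let $M$ be the pullback of a very ample bundle on $X_y$. On $Y$ the bundle $M$ is big, and its restriction to $Y_y$ is the pullback of an ample bundle on $Q_y$. In particular $\varphi$ is birational.

\emph{Step 1: $\varphi$ contracts a divisor.} If $n=1$, an edge in $R_y$ has normal bundle $\OO(-1)\oplus\OO^{d-2}$ in $X$. Its deformations are unobstructed and sweep out a divisor.

Let $n\ge2$, and suppose that $\varphi$ is small. The intersection $\Sigma$ of $d-2$ general members of the pulled-back hyperplane system is then a smooth surface that misses $\Exc(\varphi)$. We have $H^2(X,\Q)=H^2(X\setminus\Exc(\varphi),\Q)$. The Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{GM} shows that this group injects into $H^2(\Sigma,\Q)$. On the other hand $\dim Q_y\le d-3$, so
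\[D_y\cdot M^{d-1}=D_y^2\cdot M^{d-2}=0.\]
By the Hodge index theorem $D_y$ is numerically trivial on $\Sigma$, and hence on $X$. This contradicts $D_y\cdot C=-n$.

Let $E_y$ be a prime divisor contracted by $\varphi$. By the negativity lemma $E_y\cdot C<0$, so $E_y=\Exc(\varphi)$.

\emph{Step 2: $\OO(E_y)=cD_y$ for an integer $c\ge1$.} The vertices of $E_y$ are the ends of the edges in $R_y$, that is, the vertices of $F_y$. So $E_y$ omits each edge $e_y(p)$. By Lemma \ref{lem:std}(iii), $\OO(E_y)_p=c_p\alpha_y(p)$ with $c_p\ge1$. Along an edge $e=pq$ of $F_y$ we have $\alpha_y(p)\equiv\alpha_y(q)\not\equiv0$ modulo $\R\,\alpha(e)$. Hence $c_p=c_q$, and Lemma \ref{lem:pic} applies.

\emph{Step 3: $c=1$.} Let $Q=\varphi(E_y)$ with its reduced structure. Both $-K$ and $-K-E_y$ are $\varphi$-ample. By relative Kodaira vanishing, $R\varphi_*\OO_{E_y}=\OO_Q$. So for all $m$,
\[\chi(Q,mM)=\chi(X,mM)-\chi(X,mM-cD_y)=\sum_{i=0}^{c-1}\chi(Y_y,mM-iD_y).\]
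The bundle $-D_y$ has degree $n$ on lines in the fibres of $Y_y\to Q_y$. Comparing leading terms gives $\dim Q=d-1-n$ and
\[\deg_MQ=\deg_MQ_y\cdot\sum_{i=0}^{c-1}\binom{in+n}{n}.\]
The anticanonical degree of a general fibre of $E_y\to Q$ is at least $1$. Therefore
\[\deg_MQ\le(-K)^n\cdot M^{d-1-n}\cdot E_y=c\,\deg_MQ_y,\]
where the last number is computed on $Y$. The terms with $i\geq 1$ in the sum are at least $2$, so $c=1$.

Thus $E_y$ meets each $e_y(p)$ with multiplicity one, and it is smooth at all its vertices. By Lemma \ref{lem:std}(ii) it is smooth. The $E_y$ are disjoint because they share no vertex. They are $f$-exceptional because $L\cdot R_y=0$.

\emph{Step 4: there are no others.} Let $E$ be a prime $f$-exceptional divisor. By the negativity lemma and Lemmas \ref{lem:std}(i) and \ref{lem:poly}(i), $E$ has negative degree on a contracted edge with an end $q$ of height $0$. So $q\in E$. All vertices of $E$ lie on contracted edges, and so have height at most $0$. By Lemma \ref{lem:std}(iii), at most one edge at $q$ increases the height. Hence $q\in F_y$ for some $y\in S$.

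By Lemmas \ref{lem:std}(ii) and \ref{lem:poly}(iv), all edges in the fibre $f^{-1}(f(q))$ belong to $R_y$. So $\varphi$ contracts this fibre to a point. The induced map $X_y\to X'$ is then an isomorphism near $\varphi(q)$, by Zariski's main theorem. Thus $\Exc(f)=E_y$ near $q$, and $E=E_y$.
\end{proof}

\subsection{A vanishing lemma}
If $L$ were ample, the next statement would be a case of the Akizuki--Nakano theorem.

\begin{lemma}\label{lem:van}
Let $X$ be a smooth projective $d$-fold. Let $L$ be a big semiample line bundle, with contraction $f\colon X\to X'$. Suppose that the union $B$ of the $f$-exceptional divisors is smooth. Then
\[H^q\bigl(X,\Omega_X^{d-1}(\log B)(-B)\otimes L\bigr)=0\qquad(q\ge2).\]
\end{lemma}

\begin{proof}
Choose $m\ge2$ and a general $H\in|mL|$ pulled back from a hyperplane section of $X'$. It is smooth and transverse to $B$. Let $\tilde X\to X$ be the cyclic cover of degree $m$ branched along $H$. Let $\tilde B$ and $\tilde H$ be the reduced preimages of $B$ and $H$, and put $\tilde U=\tilde X\setminus\tilde H$.

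Stein factorization gives a proper birational map $g$ from $\tilde U$ to a normal affine variety $U'$. Its exceptional locus $\Sigma$ is the union of $B_0=\tilde B\cap\tilde U$ and a closed set $\Sigma'$ of dimension at most $d-2$. By Artin's vanishing theorem \cite[Section 3.1]{L},
\[H^k(\tilde U,\Sigma;\C)=H^k(U',g(\Sigma);\C)=0\qquad(k>d).\]
So for $k>d$ the group $H^k(\tilde U,B_0)$ injects into $H^k(\Sigma,B_0)=H^k(\Sigma',\Sigma'\cap B_0)$. This is a map of mixed Hodge structures, and the target has $\gr_F^p=0$ for $p>d-2$ \cite{D}. Hence for $q\ge2$,
\[H^q\bigl(\tilde X,\Omega^{d-1}_{\tilde X}(\log(\tilde B+\tilde H))(-\tilde B)\bigr)=\gr_F^{d-1}H^{d-1+q}(\tilde U,B_0)=0.\]

The direct image of this sheaf on $X$ is the sum of the sheaves $\Omega_X^{d-1}(\log(B+H))(-B)\otimes L^{-i}$ for $0\le i<m$ \cite[Section 3]{EV}. The summand with $i=m-1$ is the first term of the exact sequence
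\begin{multline*}
0\to\Omega_X^{d-1}(\log(B+H))(-B-H)\otimes L\\
\to\Omega_X^{d-1}(\log B)(-B)\otimes L\to K_H\otimes L\to0.
\end{multline*}
The last term has no higher cohomology, by KV. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:field}
There is a nonzero $T$-invariant homomorphism $v\colon D_j\to T_X$.
\end{lemma}

\begin{proof}
Put $B=\sum_{y\in S}E_y$ and $B_Y=\sum_{y\in S}Y_y$, and let
\[\mathcal F_X=T_X(-\log B)\otimes\OO(-D_j),\qquad\mathcal F_Y=T_Y(-\log B_Y)\otimes\OO(-D_j).\]
Then $\mathcal F_X\cong\Omega_X^{d-1}(\log B)(-B)\otimes L$. By Lemmas \ref{lem:exc} and \ref{lem:van} it has cohomology only in degrees $0$ and $1$. By Lemma \ref{lem:exc}, the two bundles have the same weights at every vertex. So they have the same equivariant Euler characteristic, and it suffices to show that the trivial character has positive multiplicity in that of $\mathcal F_Y$.

The vector fields tangent to all the $Y_l$ form a trivial bundle, so there is an exact sequence
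\[0\to\OO_Y(-D_j)^{\oplus d}\to\mathcal F_Y\to\bigoplus_{l\notin S}\OO_{Y_l}(D_l-D_j)\to0.\]
We have $-D_j=K_Y+L$ and $(D_l-D_j)|_{Y_l}=K_{Y_l}+L|_{Y_l}$. By Lemma \ref{lem:poly}(i),(ii) and KV, the outer terms have no higher cohomology. The summand with $l=j$ is $\OO_{Y_j}$, and it contributes the trivial character.
\end{proof}

\section{Application: Lifting Torus Actions}

\subsection{From a twisted vector field to a divisor}
Let $U\cong T_sX$ be the open cell. It has linear coordinates $z_i$, indexed by the facets through $s$, such that $\partial/\partial z_i$ has weight $\alpha_i(s)$. If $s\in F_j$, then $D_j|_U$ is trivial with weight $\alpha_j(s)$. An invariant map $D_j\to T_X$ then restricts to a polynomial vector field of weight $\alpha_j(s)$ on $U$.

\begin{lemma}\label{lem:divisor}
Suppose that $s\in F_j$ and that an invariant map $v\colon D_j\to T_X$ restricts to $\partial/\partial z_j$ on $U$. Then $X$ contains a smooth invariant divisor $D$ with $\OO(D)=D_j$ in $\Pic^T(X)$.
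\end{lemma}

\begin{proof}
\emph{Step 1: the vertices.} At $p\notin F_j$ the bundle $T_X\otimes\OO(-D_j)$ has no zero weight, so $v(p)=0$. At $p\in F_j$ the value $v(p)$ is tangent to $e_j(p)$. Along an edge of $F_j$, the summand of $T_X$ that belongs to the edges $e_j(p)$ is isomorphic to $D_j$. So the component of $v$ in that summand is a constant. Since $v(s)\ne0$ and the graph of $F_j$ is connected, $v(p)\ne0$ at every vertex of $F_j$.

\emph{Step 2: tangent curves.} Call a curve \emph{tangent} if it is preserved by the local flows of the vector fields $v(\sigma)$, where $\sigma$ is a local section of $D_j$. Curves in the zero set of $v$ are tangent, and so are the components of a limit of tangent cycles. Through a point where $v\ne0$ there is at most one irreducible tangent curve, and it is smooth there.

In this proof \emph{degree} means degree on $D_j$. By Step 1, a tangent edge is either some $e_j(p)$, of degree $1$, or is disjoint from $F_j$, of degree $0$. Lemma \ref{lem:std}(i) now shows that every tangent curve has nonnegative degree. It also shows that curves in the zero set of $v$ have degree $0$.

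There is a unique $\C$-linear sheaf map $\partial\colon D_j\to\OO_X$ such that
\[\partial(g\sigma)=g\,\partial\sigma+v(\sigma)g\]
for local functions $g$. Indeed, such maps exist locally and form a torsor under $\OO(-D_j)$. Here $H^1(X,-D_j)=0$ by KV, and $H^0(X,-D_j)=0$ because $D_j\cdot(-K)^{d-1}>0$. By uniqueness, $\partial$ is invariant.

Let $\gamma$ be an irreducible tangent curve of positive degree, with normalization $\tilde\gamma$. The flows lift to $\tilde\gamma$. So $v$ induces a nonzero map $D_j|_{\tilde\gamma}\to T_{\tilde\gamma}$, which vanishes exactly over the zeros of $v$. Hence $\tilde\gamma=\PP^1$, and the degree is $1$ or $2$. If it were $2$, this map would be an isomorphism, and $\partial$ would induce a holomorphic connection on $\OO_{\PP^1}(2)$. That is impossible. So the degree is $1$, and $\ell=\gamma\setminus\{v=0\}$ is isomorphic to $\C$. We call such a set $\ell$ a \emph{leaf}. Distinct leaves are disjoint. Let $W\subset X$ be their union.

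\emph{Step 3: the leaf space.} Consider the closures of the lines in $U$ parallel to the $z_j$-axis. They are tangent. Each degenerates under $\xi$ to a tangent cycle containing $e_j(s)$, so each has degree $1$. Let $\mathcal H$ be the closure in the Chow variety of the family of general such curves. It is an irreducible projective $T$-variety.

The cycles $Z_h$, $h\in\mathcal H$, are tangent, have degree $1$, and cover $X$. So $Z_h=\gamma_h+Z_h'$, where $\gamma_h$ is the closure of a leaf $\ell_h$ and every component of $Z_h'$ has degree $0$. They have the following property.
\begin{itemize}
\item[$(*)$] Suppose that $h_k\to h$, that $x_k\in Z_{h_k}$, and that $x_k$ converges to a point $x$ of a leaf $\ell$. Then $\ell=\ell_h$, and $x_k\in\ell_{h_k}$ for large $k$.
\end{itemize}
Indeed, $x\in Z_h$, and $\bar\ell$ is the only irreducible tangent curve through $x$. So $\bar\ell=\gamma_h$. If $x_k\in Z'_{h_k}$ infinitely often, then a subsequence of the $Z_{h_k}'$ converges to a tangent cycle of degree $0$ that contains $\gamma_h$. This contradicts Step 2.

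Since $\mathcal H$ is compact, $(*)$ shows that every leaf is some $\ell_h$ and that $W$ is open in the classical topology. It also shows that lying on the same leaf is a closed relation on $W$. The curve $\gamma_h$ has multiplicity one in $Z_h$. So a small $(d-1)$-dimensional disc transverse to $\ell_h$ meets each nearby cycle $Z_{h'}$ in exactly one point, and by $(*)$ this point lies on $\ell_{h'}$. It follows that $h\mapsto\ell_h$ is continuous and, by compactness of $\mathcal H$ again, that small transversals inject into the space $V$ of leaves.

Thus $V$ is a compact Hausdorff space, and the transversals make it a complex manifold of dimension $d-1$ with a holomorphic $T$-action. The quotient map $\pi\colon W\to V$ is a submersion. Let $\tilde{\mathcal H}$ be an equivariant resolution of $\mathcal H$. The map $\mu\colon\tilde{\mathcal H}\to V$ is continuous and surjective. It is holomorphic and injective on a dense Zariski open set, so it is holomorphic and bimeromorphic.

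\emph{Step 4: a vanishing on $V$.} Along a leaf, $\partial\sigma=0$ and $\partial\sigma=1$ are nonsingular linear differential equations of first order. The leaves are simply connected. Hence the solutions of $\partial\sigma=0$ form a linearized line bundle $N$ on $V$ with $\pi^*N=D_j|_W$. The solutions of $\partial\sigma=1$ form a torsor under $N$. We claim that $H^1(V,N)=0$.

An invariant leaf is contained in an edge. By Steps 1 and 2, the fixed points of $V$ are therefore the points $\pi(p)$ with $p\in F_j$. The tangent weights at $\pi(p)$ are the $\alpha_i(p)$ with $i\ne j$, and $N$ has weight $\alpha_j(p)$ there. So the bundle $N-K_V$ on $V$ has the same fixed point data as the ample bundle $-K_Y$ on $Y_j$. By localization, $(N-K_V)^{d-1}>0$.

The edges of $F_j$ lie in $W$, since $W$ is open and invariant and contains their ends. The weights on $V$ are pairwise independent, so the images of these edges are the only invariant curves through the fixed points of $V$. By \eqref{eq:deg}, $N-K_V$ is positive on them. Any curve in $\tilde{\mathcal H}$ degenerates to a sum of invariant curves, and each of these maps to a point or to an invariant curve through a fixed point. Hence $\mu^*(N-K_V)$ is nef and big. Since $\mu_*K_{\tilde{\mathcal H}}=K_V$, the Leray spectral sequence and KV give
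\[H^1(V,N)\subset H^1\bigl(\tilde{\mathcal H},K_{\tilde{\mathcal H}}+\mu^*(N-K_V)\bigr)=0.\]

\emph{Step 5: the divisor.} By Step 4 there is a holomorphic section $\sigma$ of $D_j$ on $W$ with $\partial\sigma=1$. Averaging over the compact torus, we make it invariant.

For a leaf $\ell$ with closure $\gamma$, consider the map $\partial\colon H^0(\tilde\gamma,D_j)\to\C$. Its source is $H^0(\PP^1,\OO(1))$. It is nonzero on a section that vanishes at a point of $\ell$, and so its kernel is spanned by the section that vanishes at infinity. The solutions of $\partial\sigma=1$ on $\ell$ form an affine line. Hence they all come from $H^0(\tilde\gamma,D_j)$, and each has exactly one zero on $\ell$, which is simple.

So $D=\{\sigma=0\}$ is a smooth hypersurface in $W$ that $\pi$ maps isomorphically onto $V$. In particular $D$ is compact, and it is an invariant divisor in $X$. Its vertices are those of $F_j$, with normal weights $\alpha_j(p)$. By Lemma \ref{lem:pic}, $\OO(D)=D_j$.
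\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We restate the theorem.

\begin{theorem1*}
Let $X$ be a Fano manifold with a GKM action of a torus $T$. The action extends to a toric action on $X$ if and only if its 1-skeleton satisfies $(\dagger)$. In that case $X$ is determined by its 1-skeleton.
\end{theorem1*}

\begin{proof}
If the action extends, then the splittings along the edges can be chosen equivariant for the big torus. The 1-skeleton is then a projection of that of the anticanonical polytope, so it satisfies $(\dagger)$.

Conversely, assume $(\dagger)$, and let $Y$ and $\tilde T$ be as in Subsection \ref{sec:model}. The group $\Aut(X)$ is linear algebraic. Let $T'$ be a maximal torus containing $T$. It has the same vertices and edges as $T$. By uniqueness of the splittings, its weights satisfy \eqref{eq:conn} with the same $\theta$ and $c_e(f)$. So the linear map that sends the $A(e)$ to the $T'$-weights at one vertex does so at every vertex, and $T\subset T'\subset\tilde T$. We may therefore assume that $T$ is a maximal torus of $\Aut(X)$. We must show that $T=\tilde T$. Then $X$ is toric with the same fan as $Y$, which proves both assertions.

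Suppose not, and let $\ft$ be the Lie algebra of $T$. The normals $\nu_i$ of the facets through the source $s$ form a basis of the Lie algebra of $\tilde T$. So some of them are not in $\ft$. Write $\alpha_i=\alpha_i(s)$. Among the indices with $\nu_i\notin\ft$, choose $j$ with $\langle\xi,\alpha_j\rangle$ maximal.

We claim that $\partial/\partial z_j$ is the only monomial vector field of weight $\alpha_j$ on $U$. Let $z^b\,\partial/\partial z_l$ be one, so that
\[\alpha_l-\sum_ib_i\alpha_i=\alpha_j.\]
If $\nu_l\in\ft$, pairing with $\nu_l$ gives $b_l=1$. Then $\alpha_j=-\sum_{i\ne l}b_i\alpha_i$, which is impossible because $\xi$ is positive on every $\alpha_i$. If $\nu_l\notin\ft$, pairing with $\xi$ gives $b=0$. Then $\alpha_l=\alpha_j$, so $l=j$. This proves the claim.

Lemma \ref{lem:field} gives a nonzero invariant map $v\colon D_j\to T_X$. By the claim we can scale it so that it restricts to $\partial/\partial z_j$ on $U$. Lemma \ref{lem:divisor} gives an invariant section $x_j$ of $D_j$ with a smooth zero divisor through $s$. Its differential at $s$ is a nonzero multiple of $dz_j$. So $v(x_j)$ is a global $T$-invariant vector field whose linear part at $s$ is a nonzero multiple of $z_j\,\partial/\partial z_j$.

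This field lies in the Lie algebra of the centralizer of $T$ in $\Aut^0(X)$. That centralizer is the product of $T$ and a unipotent group. It acts diagonally on $T_sX$, because the weights are distinct, so the unipotent factor acts trivially there. Hence some element of $\ft$ has linear part $z_j\,\partial/\partial z_j$ at $s$. This says that $\nu_j\in\ft$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:four}]
Suppose that the action is $3$-independent, and take two edges at $p$. Consider the fixed locus of the largest subtorus on which both weights are trivial. Its component through $p$ is a smooth toric surface, whose polygon is a $2$-face containing the two edges. So the 1-skeleton is reducible. Now apply Theorem \ref{thm:main}, and for the second statement Theorem \ref{thm:M}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ham}]
A generic element of the Lie algebra gives a holomorphic vector field with a finite nonempty zero set. So $H^{2,0}(X)=0$ \cite{CL}, the manifold $X$ is projective, and the complexified action is algebraic. The edges generate the cone of curves, so $X$ is Fano by Kleiman's criterion.

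If the normal holonomy is trivial, Corollary \ref{cor:four} gives a holomorphic toric extension. Average $\omega$ over its compact torus to get a cohomologous K\"ahler form $\omega'$. The extended action is Hamiltonian for $\omega'$, as $X$ is simply connected. Moser's argument, applied to the segment from $\omega$ to $\omega'$, gives a symplectomorphism that is equivariant for the original torus. This transports the extension to $(X,\omega)$.

Conversely, a Hamiltonian toric extension exhibits the 1-skeleton as a projection of that of a Delzant polytope. The connections agree, because a $3$-independent axial function has only one compatible connection. So the normal holonomy is trivial.
\end{proof}

\section{Concluding Remarks}

The four-dimensional quadric, with its torus of rank three, is a $3$-independent GKM Fano manifold that is not toric. Its 1-skeleton is the octahedron, whose triangles have nontrivial normal holonomy \cite{M}. So $4$ cannot be replaced by $3$ in the second statement of Corollary \ref{cor:four}.

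Some positivity is also needed, as the familiar deformations of split projective bundles show. Take $r\ge3$ and the line bundle $\mathcal L=\OO(-2,r+1)$ on $\PP^1\times\PP^r$. Let
\[0\to\mathcal L\to\mathcal E\to\OO\to0\]
be the extension with \v Cech class $y_0\cdots y_r/(x_0x_1)$. Let $T$ be the subtorus of codimension one in the torus of $\PP(\mathcal L\oplus\OO)$ that fixes this class. It acts on $\PP(\mathcal E)$ with the same weights. At each vertex the one relation among these weights involves all $r+2$ of them, so the action is $(r+1)$-independent. If it extended to a toric action, one of the toric divisors would be the zero set of a retraction $\mathcal E\to\mathcal L$. No such retraction exists. In our proof, positivity of $-K$ is what makes $-K-D_j$ nef in Section 3 and $N-K_V$ nef in Lemma \ref{lem:divisor}.

The proof depends on the complex structure throughout, so it leaves the following question unanswered.

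\begin{problem*}
Does every $4$-independent Hamiltonian GKM action on a compact monotone symplectic manifold extend to a toric action?
\end{problem*}

A 1-skeleton that fails $(\dagger)$ may still lift to a space of larger dimension, as a generic projection of the 1-skeleton of a Grassmannian does. Our argument uses the polytope to find the bundles $D_j$, and it does not apply to these partial lifts.

\begin{problem*}
Which partial lifts of the 1-skeleton of a Fano manifold come from extensions of the torus action?
\end{problem*}

\end{document}
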